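\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
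\newcommand{\jx}{\langle x\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\title{A global Wong--Zakai theorem with sharp rate\\ for the mass-critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Wong--Zakai approximations of the defocusing stochastic mass-critical nonlinear Schr\"odinger equation on $\R$ converge on the whole time interval $[0,\infty)$, uniformly on bounded sets of $L^2$. The approximations scatter, and their scattering states converge. The noise is short range in space, of arbitrary size, and does not decay in time. If it is Lipschitz in space, the scattering states converge in probability at the rate $h^{1/2}$ in the mesh $h$, although the data are merely in $L^2$. No approximation built from the same Brownian increments has a better rate. We also prove large data scattering and an invariance principle for rapidly varying non-Gaussian potentials.
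\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the results}

We compare the long time dynamics of the Stratonovich equation
\begin{equation}\label{snls}
i\partial_t u+\Delta u=|u|^4u+u\circ\dot W,\qquad u(0)=f\in L^2(\R),
\end{equation}
with that of the classical equation with a real random potential $\Xi(t,x)$,
\begin{equation}\label{pot}
i\partial_t u^\Xi+\Delta u^\Xi=|u^\Xi|^4u^\Xi+\Xi\,u^\Xi,\qquad u^\Xi(0)=f .
\end{equation}
The following assumption is in force throughout.

\begin{assumption}\label{ass}
We have $W(t,x)=\sum_k B_k(t)V_k(x)$, where the $B_k$ are independent standard Brownian motions and the $V_k$ are real and not all zero. For some $\sigma_0>1$, the numbers $\Lambda_k:=\|\jx^{\sigma_0}V_k\|_{L^\infty}$ are summable.
\end{assumption}

Let $\pi=\{0=t_0<t_1<\cdots\}$, with $t_j\to\infty$, have mesh $|\pi|=\sup_j(t_{j+1}-t_j)$. Let $W^\pi$ be the piecewise linear interpolation of $W$ along $\pi$. The Wong--Zakai approximation $u^\pi$ is the solution of \eqref{pot} with $\Xi=\dot W^\pi$. We use the spaces
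\[
\X_1(I)=L^\infty_t(I,L^2_x),\qquad \X_2(I)=L^5_t(I,L^{10}_x),\qquad \X=\X_1\cap\X_2 .
\]
The interval is $[0,\infty)$ when it is omitted, and $\|\cdot\|$ is the norm of $L^2_x$. We say that $z$ \emph{scatters} if $z_+:=\lim_{t\to\infty}e^{-it\Delta}z(t)$ exists in $L^2_x$.

Fan and Xu \cite{FX} proved that $u^\pi\to u$ on bounded time intervals. They point out two limitations of their theorem: it says nothing about $t\to\infty$ \cite[Remark~1.6]{FX}, and it has no rate \cite[Section~1.3.3]{FX}. Our main result removes both.

\begin{thm}\label{main}
For every $M>0$ there exist $h_0,\theta>0$ such that the following holds for $\|f\|\le M$ and $h=|\pi|\le h_0$.
\begin{enumerate}
\item[(i)] Both $u$ and $u^\pi$ scatter almost surely. For every $1\le\rho<\infty$, they are bounded in $L^\rho_\omega\X(0,\infty)$ uniformly in $f$ and $\pi$.
\item[(ii)] For every $1\le\rho<\infty$,
\[
\lim_{|\pi|\to0}\ \sup_{\|f\|\le M}\E\|u^\pi-u\|_{\X(0,\infty)}^\rho=0 .
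\]
\item[(iii)] If moreover $\sum_k\|\jx^{\sigma_0}V_k\|_{C^{0,\nu}}<\infty$ for some $0<\nu\le1$, then
\begin{equation}\label{rate}
\E\Big(\|u^\pi_+-u_+\|+\|u^\pi-u\|_{\X_2(0,\infty)}+\frac{\|u^\pi-u\|_{\X_1(0,\infty)}}{|\log h|^{1/2}}\Big)^{\theta}\lesssim_M h^{\theta\nu/2}.
\end{equation}
\end{enumerate}
\end{thm}

For Lipschitz noise, the error in the scattering state is thus of order $h^{1/2}$ in probability. This cannot be improved, even for one Brownian motion and a smooth coefficient.

\begin{prop}\label{opt}
For every $M>0$ there is $c>0$ with the following property. If $t_1=h$ is small enough, then there is $f$ with $\|f\|\le M$ such that
\[
\PP\big(\|u_+-\Psi\|\ge c\,h^{1/2}\big)\ge c
\]
for every $L^2_x$-valued measurable function $\Psi$ of the values $(B_k(t_j))_{k,j}$. In particular this holds for $\Psi=u^\pi_+$.
\end{prop}

The limit does not depend on the potential being Gaussian.

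\begin{thm}\label{inv}
Let $\chi_{k,j}$ be independent copies of a sub-Gaussian random variable with mean zero and variance one. Let $u^\tau$ solve \eqref{pot} with
\[
\Xi(t,x)=\tau^{-1/2}\sum_k\chi_{k,\lfloor t/\tau\rfloor}V_k(x).
\]
If $\|f\|\le M$ and $\tau$ is small enough, depending on $M$ and the law of the $\chi_{k,j}$, then $u^\tau$ scatters almost surely and $\E\|u^\tau\|_{\X}^\rho\lesssim_{M,\rho}1$. As $\tau\to0$, the pair $(u^\tau,u^\tau_+)$ converges in law to $(u,u_+)$ in $\X(0,\infty)\times L^2_x$.
\end{thm}

For example, large solutions scatter for the potential $\pm\tau^{-1/2}V(x)$ with independent random signs, whatever the bound states of the two frozen Hamiltonians.

\begin{rmk}
By (i) and H\"older's inequality, \eqref{rate} gives a polynomial rate in every $L^\rho_\omega\X$. We do not know whether \eqref{rate} itself holds for large $\theta$, and we claim optimality of the rate only for $\nu=1$. Since the estimates are uniform in $f$, they extend by conditioning to data in $L^\infty_\omega L^2_x$ independent of the noise.
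\end{rmk}

\subsection{Review of the finite time theory}

Put $\N(z)=|z|^4z$ and $a=\sum_kV_k^2$. In It\^o form, \eqref{snls} reads
\begin{equation}\label{ito}
\mathrm du=(i\Delta-\tfrac a2)u\dd t-i\N(u)\dd t-iu\dd W .
\end{equation}
We use three known facts.
\begin{enumerate}
\item[(F1)] Every $L^2$ solution of $i\partial_tv+\Delta v=\N(v)$ is global, lies in $\X(\R)$, and scatters (Dodson \cite{D}).
\item[(F2)] For every $M$ there are $\delta_M,K_M>0$ such that, if $z\in\X(s_0,s_1)$, $\|z\|_{\X_1}\le M$ and
\[
z(t)=e^{i(t-s_0)\Delta}z(s_0)-i\int_{s_0}^te^{i(t-s)\Delta}\N(z)\dd s+g(t),\qquad \|g\|_{\X_2(s_0,s_1)}\le\delta_M,
\]
then $\|z\|_{\X_2(s_0,s_1)}\le K_M$. If instead $i\partial_tz+\Delta z=\N(z)+e$, then $\|z\|_{\X(s_0,s_1)}\lesssim_M1+\|e\|_{L^1_tL^2_x}$. These are consequences of Dodson's bounds \cite[Proposition~2.8, Corollary~2.6]{FX}. They give global well-posedness of \eqref{pot} for real $\Xi\in L^1_{t,\mathrm{loc}}L^\infty_x$, and also for $\Xi=-ia/2$.
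\item[(F3)] Equation \eqref{ito} has a global adapted mild solution which is continuous in $L^2_x$ and conserves mass. If $\|f\|\le M$, then $\|u\|_{L^\rho_\omega\X(0,T)}\lesssim_{M,\rho,T}1$ \cite{FX0,FX}. This requires only $\sum_k\|V_k\|_{L^1\cap L^\infty}<\infty$, which follows from Assumption~\ref{ass}.
\end{enumerate}

\subsection{Background}

\subsubsection{Long time behaviour of stochastic NLS}

The $L^2$ theory with multiplicative noise goes back to de Bouard and Debussche \cite{dBD}. The critical case is due to Fan and Xu \cite{FX0} and to Zhang \cite{Zh}. Scattering for noise of finite total quadratic variation was proved in \cite{HRZ,Zh}. In dimension three, Fan and Zhao \cite{FZ} allowed any polynomial decay in time, and Fan, Xu and Zhao \cite{FXZ} treated a small noise with no decay in time. From these two papers we take the use of the It\^o correction as a damping term, and the use of local smoothing.

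On the line, even a small noise cannot be handled through local decay of the free flow. Indeed, $\int_0^\infty\|V_ke^{it\Delta}f\|^2\dd t$ diverges for $V_k\ne0$ and Schwartz $f$ with $\int f\neq0$. We know of no published global bound for \eqref{snls}, so we prove the one that we need.

\subsubsection{Random time dependent potentials}

Pillet \cite{P} proved asymptotic completeness for linear Schr\"odinger equations with Markovian short range potentials. Beceanu and Soffer \cite{BS} obtained averaged dispersive estimates for such potentials in dimension three, and treated small nonlinear perturbations. For white noise, the averaged linear equation is a Lindblad equation, whose scattering theory at weak coupling is developed in \cite{FFFS}. Theorems~\ref{main} and~\ref{inv} concern a critical nonlinearity and data of any size.

\subsubsection{Wong--Zakai convergence}

The finite dimensional theory is due to Wong and Zakai \cite{WZ} and Stroock and Varadhan \cite{SV}. Clark and Cameron \cite{CC} showed that order $1/2$ is optimal for general SDEs, because of L\'evy areas. The obstruction in Proposition~\ref{opt} is different: a fast wave packet crosses the noise within one time step. For \eqref{snls}, the closest results are \cite{FX} and Zhang's support theorem \cite{Zh}, both on bounded intervals. The proof in \cite{FX} regularizes the data, since the flow has no H\"older continuity in $L^2_x$. We use instead the time regularity of $e^{-it\Delta}V_ke^{it\Delta}f$, which comes from local smoothing.

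\subsection{Sketch of proof of the main theorems}

The first ingredient is a bound for the limiting equation.

\begin{thm}\label{white}
For every $M$ there are $c,C>0$ such that $\E\exp(c\|u\|_{\X_2}^5)\le C$ whenever $\|f\|\le M$. Moreover, $u$ scatters almost surely.
\end{thm}

The second is a comparison theorem for a class of potentials. Fix $1<\sigma<\sigma_0$ and put
\[
w=\jx^{-\sigma_0},\qquad \|g\|_{\HH}=\|\jx^{-\sigma}g\|_{H^{1/2}},\qquad \Y(I)=L^2(I,\HH),\qquad \Y^*(I)=L^2(I,\HH^*),
\]
with duality taken through $L^2_x$. Multiplication by $w$, and hence by $V_k$, is compact from $\HH$ to $L^2$. Let $J_\mu$ be convolution with a smooth compactly supported probability density rescaled to length $1/\mu$, and let $V_k^\mu=J_\mu V_k$. For $h\le1$ define
\begin{equation}\label{mod}
\m_k(h)=\inf_{\mu\ge1}\Big\{\|V_k-V_k^\mu\|_{\HH\to L^2}+h^{\frac12}\Lambda_k+h^{\frac12}\Big\|\frac{\partial_xV_k^\mu}{w}\Big\|_{L^\infty}+h\Big\|\frac{\partial_x^2V_k^\mu}{w}\Big\|_{L^\infty}\Big\}
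\end{equation}
and $\m(h)=h^{1/2}+\sum_k\m_k(h)$. The function $\m$ is increasing and $\m_k\lesssim\Lambda_k$. The first term in \eqref{mod} tends to zero as $\mu\to\infty$, because $(V_k-V_k^\mu)/w\to0$ strongly on $L^2$ and $w$ is compact. Hence $\m(h)\to0$ as $h\to0$. Under the hypothesis of Theorem~\ref{main}(iii), the choice $\mu=h^{-1/2}$ gives $\m(h)\lesssim h^{\nu/2}$.

\begin{defn}
A potential $\Xi=\sum_k\eta_k(t)V_k(x)$, with real $\eta_k$, is \emph{$\eps$-admissible} if there are $A\ge1$ and a partition $\pi$ with $|\pi|\le1$ and $A^3\m(|\pi|)\le\eps$ such that, on every step $I_j=[t_j,t_{j+1})$:
\begin{enumerate}
\item[(A1)] $\eta_k|_{I_j}$ is a function of the increments of $B_k$ in $I_j$, and $\E\eta_k(t)=0$;
\item[(A2)] $\|\sup_{I_j}|\eta_k|\|_{L^p_\omega}\le A\sqrt p\,|I_j|^{-1/2}$ for all $p\ge1$;
\item[(A3)] $\int_{I_j}\eta_k$ has variance $|I_j|$, and is within $\eps|I_j|^{1/2}$ of $B_k(t_{j+1})-B_k(t_j)$ in $L^2_\omega$.
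\end{enumerate}
For such a potential, with $\eps\le1/e$, we put
\[
\|z\|_*=\|z\|_{\X_2}+\sup_j\|z(t_j)\|+|\log\eps|^{-1/2}\|z\|_{\X_1}.
\]
\end{defn}

\begin{thm}\label{gen}
For every $M$ there are $\eps_0,\theta>0$ such that the following holds if $\|f\|\le M$ and $\Xi$ is $\eps$-admissible with $\eps\le\eps_0$. The solution $u^\Xi$ scatters almost surely, and
\[
\E\|u^\Xi\|_{\X}^\rho\lesssim_{M,\rho}1\quad(1\le\rho<\infty),\qquad \E\|u^\Xi-u\|_*^\theta\lesssim_M\eps^\theta .
\]
\end{thm}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{inv}]
The potential $\dot W^\pi$ is $\eps$-admissible, with $A=1$, for every $\eps\ge\m(|\pi|)$. This gives (i). It also gives (iii), because $\|z_+\|\le\sup_j\|z(t_j)\|$. Since $\eps|\log\eps|^{1/2}\to0$, we get convergence in probability in $\X$, uniformly in $f$, and (ii) follows from (i).

For Theorem~\ref{inv}, fix $\eps$. By the central limit theorem and convergence of second moments, there is $n$ such that $n^{-1/2}\sum_{j<n}\chi_{k,j}$ can be coupled to a standard Gaussian within $\eps$ in $L^2_\omega$. Take $t_j=jn\tau$. On each step, realize this coupling as a function of the increment of $B_k$ and of the independent Brownian bridge. The resulting copy of $\Xi$ satisfies (A1)--(A3) with $A=Cn^{3/2}$, so it is $\eps$-admissible for small $\tau$. Apply Theorem~\ref{gen}.
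\end{proof}

The errors in Theorem~\ref{gen} do not accumulate over infinitely many steps for the following reason. The error of one linear step is a martingale increment plus the response to a force in $\Y^*$. Both are bounded by $\eps$ times the $\Y$ norm of the solution \emph{on that step}, and these norms are square summable in time. For Theorem~\ref{white}, we show that a solution disperses with a probability bounded below in terms of its mass, and then iterate by the Markov property.

\subsection{Organization of the article}

Section~\ref{s:pre} contains preliminaries. Sections~\ref{s:lin} and~\ref{s:damp} treat the linear stochastic equation and the deterministic damped equation. They are combined in Section~\ref{s:white} to prove Theorem~\ref{white}. Theorem~\ref{gen} is proved in Sections~\ref{s:linwz} and~\ref{s:gen}, and Proposition~\ref{opt} in Section~\ref{s:opt}.

\subsection*{Notations}

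Constants may depend on $(V_k)$, $\sigma$ and $\sigma_0$, but never on $A$, $\pi$ or $\eps$. The Brownian motions are two-sided, and $\F_t$ is the completed $\sigma$-field of their increments before time $t$. Integrands are progressively measurable. The norm of $\X_1$ is a true supremum. We write $S(t)=e^{t(i\Delta-a/2)}$, and $Sg$ for the function $t\mapsto S(t)g$. Finally, $Ug+\D F$ denotes the solution of
\begin{equation}\label{linear}
\mathrm dz=(i\Delta-\tfrac a2)z\dd t-iF\dd t-iz\dd W
\end{equation}
with value $g$ at the initial time.

\section{Preliminaries}\label{s:pre}

\subsection{Strichartz and smoothing estimates for the damped flow}

\begin{lem}\label{damped}
If $\partial_tz=(i\Delta-\frac a2)z+F+G$ on an interval $I$, with initial value $g$, then
\[
\|z\|_{\X\cap\Y(I)}\lesssim\|g\|+\|F\|_{L^1_tL^2_x(I)}+\|G\|_{\Y^*(I)} .
\]
If $|I|\le1$, the same holds for $\partial_tz=i\Delta z+F+G$.
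\end{lem}

\begin{proof}
We first treat $H_a=-\Delta+a$. Note that $a\ge0$ and $\jx a\in L^1$. For $\operatorname{Im}\zeta\ge0$, the Jost solutions at energy $\zeta^2$ satisfy $|e^{\mp i\zeta x}f_\pm(x,\zeta)|\lesssim1+\max(\mp x,0)$. Their Wronskian is continuous, has modulus $2|\zeta|+O(1)$, and can vanish only at eigenvalues or at $\zeta=0$ \cite{DT}. There are no eigenvalues. The function $f_+(\cdot,0)$ is positive, convex and nonconstant, hence unbounded at $-\infty$. So the Wronskian does not vanish at $0$ either.

The Green function is therefore $O(\langle\zeta\rangle^{-1}\jx^{1/2}\langle x'\rangle^{1/2})$. Since $\sigma>1$, the operator $\jx^{-\sigma}(H_a-\zeta^2)^{-1}\jx^{-\sigma}$ is $O(\langle\zeta\rangle^{-1})$ on $L^2$. By the equation it is $O(\langle\zeta\rangle)$ from $L^2$ to $H^2$, and so $O(1)$ from $L^2$ to $H^1$. By duality and interpolation, the resolvent is uniformly bounded from $\HH^*$ to $\HH$. Kato's theory \cite{K} and Plancherel's theorem in $t$ give the homogeneous and retarded $\Y$ estimates for $e^{-itH_a}$.

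Goldberg and Schlag \cite[Theorem~1]{GS} prove that $e^{-itH_a}P_{ac}$ is $O(|t|^{-1/2})$ from $L^1$ to $L^\infty$ when $\jx a\in L^1$ and the Wronskian does not vanish at $0$. Here $P_{ac}=1$, so the Strichartz estimates hold. Together with the Christ--Kiselev lemma \cite{CK}, this proves the desired bound for the solution $z_0$ of $\partial_tz_0=-iH_az_0+F+G$ with initial value $g$.

The difference $z_1=z-z_0$ solves $\partial_tz_1=(i\Delta-\frac a2)z_1+(i-\frac12)az_0$ with zero data. Its mass identity gives $\|\sqrt az_1\|_{L^2_{t,x}}\lesssim\|\sqrt az_0\|_{L^2_{t,x}}$. Thus $\|az\|_{\Y^*}\lesssim\|z_0\|_\Y$, and we conclude from $\partial_tz=-iH_az+(i-\frac12)az+F+G$.

For the last claim, comparison with the damped solution bounds $\|z\|_{\X_1(I)}$. We then include $az/2$ in $F$.
\end{proof}

We will also use the classical smoothing estimate
\begin{equation}\label{kato}
\|e^{it\Delta}g\|_{L^\infty_xL^2_t}\lesssim\||\partial_x|^{-1/2}g\| .
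\end{equation}

\begin{lem}\label{out}
(i) For every $g\in L^2$, we have $\|S(e^{iT\Delta}g)\|_{\X_2\cap\Y}\to0$ as $T\to+\infty$.

(ii) Let $\mathrm dz=(i\Delta-\frac a2)z\dd t+(F+G)\dd t+\mathrm d\mathcal M$, where $\mathcal M$ is a martingale bounded in $L^2_\omega L^2_x$. If almost surely $z\in\Y$, $F\in L^1_tL^2_x$ and $G\in\Y^*$, then $z$ scatters almost surely.
\end{lem}

\begin{proof}
(i) By density, take $\hat g\in C_c^\infty(\R\setminus0)$. Then $y=e^{it\Delta}g\in\X_2\cap\Y$ by \eqref{kato}. It solves the damped equation with force $ay/2$. Hence the norm in question is $\lesssim\|y\|_{\X_2\cap\Y(T,\infty)}$.

(ii) In Duhamel's formula for $e^{itH_a}z(t)$, the drift terms converge by the dual smoothing estimate, and the last term is a martingale bounded in $L^2_\omega L^2_x$. Finally, $e^{-it\Delta}e^{-itH_a}$ converges strongly, by short range asymptotic completeness and $P_{ac}=1$.
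\end{proof}

\subsection{Martingale inequalities}

Define $\T r(t)=-i\int_0^tS(t-s)\big(r(s)\dd W(s)\big)$. For $1\le p<\infty$,
\begin{equation}\label{bdg}
\|\T r\|_{L^p_\omega(\X\cap\Y)}\lesssim_p\|\sqrt a\,r\|_{L^p_\omega L^2_{t,x}} .
\end{equation}
Indeed, as in \cite{BM}, $\T r$ is a stochastic integral with values in the $2$-smooth spaces $\X_2$ and $\Y$, with integrands $\1_{t>s}S(t-s)V_kr(s)$. So Burkholder's inequality and Lemma~\ref{damped} apply. The $\X_1$ bound is the maximal inequality for contraction semigroups; see \cite{NV} for both inequalities. Likewise, if $m_j$ is $\F_{t_{j+1}}$-measurable and $\E[m_j|\F_{t_j}]=0$, then
\begin{equation}\label{dbdg}
\Big\|\sum_j\1_{t\ge t_{j+1}}S(t-t_{j+1})m_j\Big\|_{L^2_\omega(\X\cap\Y)}^2\lesssim\sum_j\E\|m_j\|^2 .
\end{equation}
The $\X$ bounds also hold with $e^{it\Delta}$ in place of $S(t)$.

Let $z=Ug+\D F$ on an interval $I$ of length $h\le1$, and let $z_0$ solve \eqref{linear} with the noise and the damping removed. It\^o's formula gives $\|z\|_{\X_1}\le\|g\|+\|F\|_{L^1_tL^2_x}$, and $\|Ug(t)\|=\|g\|$, almost surely. By Burkholder's inequality,
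\begin{equation}\label{short}
\|z-z_0\|_{L^p_\omega\X(I)}\lesssim_p\|wz\|_{L^p_\omega L^2_{t,x}(I)},\qquad
\|wz\|_{L^2_{t,x}(I)}\lesssim\min\big(h^{\frac12}\|z\|_{\X_1(I)},\,h^{\frac3{10}}\|z\|_{\X_2(I)}\big).
\end{equation}
This remains true if $I$ is cut at a stopping time. Lastly, for $\F_{t_{j+1}}$-measurable $\zeta_j\ge0$, Lenglart's inequality \cite{L} gives
\begin{equation}\label{leng}
\E\Big(\sum_j\zeta_j\Big)^{1/5}\le3\,\E\Big(\sum_j\E[\zeta_j|\F_{t_j}]\Big)^{1/5}.
\end{equation}

\subsection{Stability}

We need stability for several linear flows, so we state it abstractly. Fix a time interval, a filtration, $p\in\{1,2\}$, and a locally bounded progressive weight $\kappa(t)\ge1$. Put $\|z\|_\Z=\|\kappa z\|_{\X_2}$. Let $\mathcal L$ be a linear operator on progressive processes such that $\mathcal LF=\mathcal L(\1_{t\le\tau}F)$ up to any stopping time $\tau$, and
\begin{equation}\label{abs}
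\|\mathcal LF\|_{L^p_\omega(\X_1\cap\Z)}\le C_0\|\kappa^5F\|_{L^p_\omega L^1_tL^2_x}.
\end{equation}

\begin{lem}\label{stab}
Let $u,v,r$ be progressive and locally in $\X_2$, with $u-v=\mathcal L(\N(u)-\N(v))+r$. Put $d=\|u-v\|_\Z+\|u-v-r\|_{\X_1}$. For $K\ge1$ and $0<\delta\le1$,
\[
\E\big[\1_{\{\|v\|_\Z\le K,\ \|r\|_\Z<\delta\}}\min(1,d)^p\big]\le e^{CK^5}\,\E\min(\delta,\|r\|_\Z)^p,
\]
where $C$ depends only on $C_0$. When $\delta=1$, the restriction $\|r\|_\Z<\delta$ can be dropped.
\end{lem}

\begin{proof}
Let $\delta_0\le1$ be small in terms of $C_0$. Let $\tau$ be the first time at which the $\Z$ norm of $v$, $r$ or $u-v$ reaches $K+1$, $\delta$ or $\delta_0$ respectively. Cut the interval up to $\tau$, at stopping times, into $L\lesssim K^5$ pieces on which $\|v\|_\Z\le\delta_0$. On each piece,
\[
\|\kappa^5(\N(u)-\N(v))\|_{L^1_tL^2_x}\le(2C_0)^{-1}\|u-v\|_\Z .
\]
Let $x_l$ be the $L^p_\omega\Z$ norm of $u-v$ on the $l$-th piece, and let $x=\|\min(\delta,\|r\|_\Z)\|_{L^p_\omega}$. By \eqref{abs}, $x_l\le x+\frac12(x_1+\dots+x_l)$, so that $\sum_lx_l\le2^{L+1}x$. Hence the quantity $d_\tau$, defined like $d$ but up to time $\tau$, is $O(2^Lx)$ in $L^p_\omega$. On the event in the statement, either $d=d_\tau$ or $d_\tau\ge\delta_0$. This proves the inequality. The last sentence follows from Markov's inequality.
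\end{proof}

\section{The linear stochastic equation}\label{s:lin}

\begin{prop}\label{lin}
The series $\Gamma=\sum_{n\ge1}\T^n$ converges in operator norm from progressive processes in $L^2_\omega\Y$ to $L^2_\omega(\X\cap\Y)$. Consequently $Ug=Sg+\Gamma Sg$, and
\begin{equation}\label{gstr}
\|Ug+\D F\|_{L^2_\omega(\X\cap\Y)}\lesssim\|g\|_{L^2_\omega L^2_x}+\|F\|_{L^2_\omega L^1_tL^2_x}.
\end{equation}
\end{prop}

\begin{proof}
For a bounded operator $Q$ on $L^2$, define
\[
\Phi(Q)=\sum_k\int_0^\infty S(t)^*V_kQV_kS(t)\dd t,\qquad Q_n=\Phi^n(1).
\]
The map $\Phi$ preserves positivity. The mass identity for $S$ gives
\begin{equation}\label{Q1}
\langle Q_1g,g\rangle=\|\sqrt aSg\|_{L^2_{t,x}}^2=\|g\|^2-\lim_{t\to\infty}\|S(t)g\|^2 .
\end{equation}
Thus $Q_1\le1$, and $Q_n$ decreases strongly to some $Q_\infty\ge0$. By It\^o's isometry,
\[
\E\|\sqrt a\,\T^nr\|_{L^2_{t,x}}^2=\sum_k\E\int_0^\infty\langle Q_nV_kr,V_kr\rangle\dd t\le\|Q_n\|\,\E\|\sqrt a\,r\|^2_{L^2_{t,x}}.
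\]
Since $\|Q_{n+n'}\|\le\|Q_n\|\|Q_{n'}\|$, it suffices by \eqref{bdg} and Lemma~\ref{damped} to show that $\|Q_n\|\to0$.

For $Q\ge0$, Lemma~\ref{damped} gives $\|\Phi(Q)\|\lesssim\sum_k\|Q^{1/2}V_k\|_{\HH\to L^2}^2$. By compactness of $V_k:\HH\to L^2$ and dominated convergence, we deduce:
\begin{equation}\label{cpt}
\text{if $0\le R_n\le1$ and $R_n\to0$ strongly, then $\|\Phi(R_n)\|\to0$.}
\end{equation}
In particular, $Q_n\to Q_\infty=\Phi(Q_\infty)$ in norm. Suppose that $\lambda=\|Q_\infty\|>0$, and put $R=\lambda-Q_\infty\ge0$. Then
\begin{equation}\label{Req}
R=\lambda(1-Q_1)+\Phi(R).
\end{equation}
Hence $g\in\ker R$ if and only if $\|S(t)g\|\to0$ and $V_kS(t)g\in\ker R$ for all $k$ and $t\ge0$. So $\ker R$ is invariant under $S(t)$ and each $V_k$, and thus under $a$. By the Dyson series it is invariant under $e^{iT\Delta}$ for $T\ge0$. For $g\in\ker R$, \eqref{Q1} and Lemma~\ref{out}(i) now give $\|g\|=\|\sqrt aS(e^{iT\Delta}g)\|_{L^2_{t,x}}\to0$.

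Therefore $R$ is injective, and its spectral projections $\Pi_\delta=\1_{[0,\delta)}(R)$ tend strongly to zero. By \eqref{cpt}, there is $0<\delta\le\lambda$ with $\Phi(\Pi_\delta)\le\frac12$. Inserting $R\ge\delta(1-\Pi_\delta)$ into \eqref{Req} yields
\[
R\ge\lambda(1-Q_1)+\delta Q_1-\delta/2\ge\delta/2 .
\]
This contradicts the definition of $\lambda$.
\end{proof}

Lemma~\ref{stab} now applies to $\mathcal L=\D$, with $p=2$ and $\kappa=1$. It shows that adapted solutions of \eqref{ito} that are locally in $\X$ are unique, and continuous in probability with respect to the data. They therefore form a Feller, hence strong Markov, process.

The next lemma says that the noise has little effect in $\X_2$ on a wave which never concentrates near the origin.

\begin{lem}\label{thin}
For every $\delta>0$ there is $C_\delta$ such that all deterministic $r\in\Y$ satisfy
\[
\|\Gamma r\|_{L^2_\omega\X_2}\le\delta\|r\|_\Y+C_\delta\|r\|_\Y^{2/5}\sup_{t\ge0}\|\sqrt a\,r\|_{L^2_{t,x}(t,t+1)}^{3/5}.
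\]
\end{lem}

\begin{proof}
Define $\T_L$ like $\T$, but integrating only over $t-s\le L$. By compactness of $V_k$, the norm of $g\mapsto\1_{t>L}S(t)V_kg$ from $\HH$ to $\X_2\cap\Y$ tends to zero as $L\to\infty$. It is also $O(\Lambda_k)$. The proof of \eqref{bdg} then shows that $\T_L\to\T$ in norm from $L^2_\omega\Y$ to $L^2_\omega(\X_2\cap\Y)$. So $\Gamma$ is within $\delta$ of some $\Gamma'=\sum_{n=1}^{n_0}\T_L^n$.

The restriction of $\Gamma'r$ to $[l,l+1]$ depends only on $r|_{[l-n_0L,l+1]}$, where $r$ is extended by zero. Iterating the $\X_2\cap\Y$ part of \eqref{bdg} for $\T_L$, with $p=5$, gives
\[
\E\|\Gamma'r\|_{\X_2}^5\lesssim_\delta\sum_{l\ge0}\|\sqrt a\,r\|^5_{L^2_{t,x}(l-n_0L,\,l+1)}.
\]
Bound three of the five factors by the supremum, and sum the other two.
\end{proof}

\section{The damped nonlinear equation}\label{s:damp}

\begin{prop}\label{dnls}
If $\|f\|\le M$, the solution of
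\begin{equation}\label{deq}
i\partial_tv+\Delta v=\N(v)-\tfrac i2av,\qquad v(0)=f,
\end{equation}
satisfies $\|v\|_{\X\cap\Y}\le K_0(M)$.
\end{prop}

The damping is not a perturbation at low frequencies, where it acts as a Dirichlet wall. We will apply (F2) separately to the high frequencies of $v$ and to the low frequencies of its two odd reflections.

\subsection{Three linear estimates}

Let $P_{\le\lambda}$ have a smooth even symbol with values in $[0,1]$, equal to $1$ on $[-\lambda,\lambda]$ and supported in $[-2\lambda,2\lambda]$. Put $P_{>\lambda}=1-P_{\le\lambda}$ and $\1_\pm=\1_{\pm x>0}$. For $z\in C_tL^2_x$, let $\|z\|_\V$ be $\|z\|_{\X_1}$ plus the $2$-variation of $e^{-it\Delta}z(t)$. For $R\ge4$,
\begin{equation}\label{V2}
\|z\|_{L^4_tL^\infty_x}\lesssim\|z\|_\V,\qquad \|P_{\le\lambda}z\cdot P_{>R\lambda}z'\|_{L^3_{t,x}}\lesssim R^{-1/4}\|z\|_\V\|z'\|_\V .
\end{equation}
For free waves, the second bound interpolates between the bilinear $L^2_{t,x}$ bound $O((R\lambda)^{-1/2})$ and the $L^6_{t,x}$ bound $O(\lambda^{1/2})$ given by Bernstein's inequality. A function with $\|z\|_\V=1$ is a sum over $n\ge0$ of piecewise free waves with $O(4^n)$ pieces of norm $O(2^{-n})$ \cite{HHK}, and summation gives \eqref{V2}.

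Next, for odd $g$,
\begin{equation}\label{odd}
\|e^{it\Delta}g\|_{\Y(\R)}\lesssim\|g\|,\qquad \|e^{it\Delta}P_{\le\lambda}g\|_{\Y(\R)}\le o_{\lambda\to0}(1)\|g\| .
\end{equation}
Indeed, Plancherel's theorem in $t$ gives $\|e^{it\Delta}g\|_{\Y(\R)}^2=c\int_0^\infty\xi^{-1}\|\sin(\xi\,\cdot)\|_\HH^2|\hat g(\xi)|^2\dd\xi$. Since $\sigma>1$, the weight in this integral is bounded and vanishes as $\xi\to0$.

Finally, for $1<p<\infty$ and $R\ge1$,
\begin{equation}\label{comm}
\|P_{\le\lambda}\1_\pm P_{>R\lambda}\|_{L^p\to L^p}\lesssim R^{-1/p'},\qquad \|P_{>R\lambda}\1_\pm P_{\le\lambda}\|_{L^p\to L^p}\lesssim R^{-1/p}.
\end{equation}
To see this, take $\|g\|_{L^p}=1$ and write $P_{>R\lambda}g=\partial_xG$, with $\|G\|_{L^p}\lesssim(R\lambda)^{-1}$ and $\|G\|_{L^\infty}\lesssim(R\lambda)^{-1/p'}$. Then $\1_+\partial_xG$ differs from $\partial_x(\1_+G)$ by $G(0)$ times the Dirac mass, which gives the first bound. The second is its dual.

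\subsection{Proof of Proposition~\ref{dnls}}

The mass identity gives $\|v\|_{\X_1}\le M$ and $\|\sqrt av\|_{L^2_{t,x}}\le M$. By subdivision and Lemma~\ref{damped}, it suffices to show that $\|v\|_{\X_2(I)}\le K:=3K_{2M}+1$ whenever $\|\sqrt av\|_{L^2_{t,x}(I)}$ is small in terms of $M$. If not, there are solutions $v_n$ and compact intervals $I_n$ with
\[
\|v_n\|_{\X_1(I_n)}\le M,\qquad\|v_n\|_{\X_2(I_n)}=K,\qquad\|\sqrt av_n\|_{L^2_{t,x}(I_n)}\le 1/n .
\]
We suppress $n$ and take all norms on $I_n$. By Lemma~\ref{damped}, $v$ is bounded in $\Y$. Call a sequence of forces \emph{negligible} if its free Duhamel integral tends to zero in $\V$, and hence in $\X$.

\medskip\noindent\emph{Step 1: reflection.} Let $0\le\chi_+\le1$ be smooth, zero for $x\le\frac12$ and one for $x\ge1$. Put $\chi_-(x)=\chi_+(-x)$, $\mathcal Og(x)=g(x)-g(-x)$ and $v_\pm=\mathcal O(\chi_\pm v)$. Then $v=\1_+v_++\1_-v_-+v_0$, with $v_0$ supported in $[-1,1]$, and
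\[
(i\partial_t+\Delta)v_\pm=\N(v_\pm)+\mathcal O\big((\chi_\pm-\chi_\pm^5)\N(v)\big)+\mathcal O\big([\Delta,\chi_\pm]v-\tfrac i2\chi_\pm av\big).
\]
The second term on the right is bounded in $L^1_t(L^1_x\cap L^2_x)$. The third is odd and bounded in $\Y^*$. Apply the dual of \eqref{odd} on disjoint time intervals and sum the squares. This shows that $v_\pm$ is bounded in $\V$. With Bernstein's inequality, it also shows that $P_{\le\lambda}$ of the last two terms is negligible whenever $\lambda\to0$.

\medskip\noindent\emph{Step 2: a frequency gap.} We pigeonhole frequencies, as in \cite{CKSTT}. Let $R=\log n$. The interval $[n^{-1},n^{-1/2}]$ contains a diverging number of points $\lambda$ with successive ratios $R^3$. The multipliers $P_{\le R\lambda}-P_{\le\lambda/R}$ have disjoint supports. By interpolation between $L^2$ and $L^\infty$, they map $L^6$ boundedly into $\ell^6L^6$. So for one such $\lambda=\lambda_n$, both functions $(P_{\le R\lambda}-P_{\le\lambda/R})v_\pm$ tend to zero in $L^6_{t,x}$. By interpolation with $L^4_tL^\infty_x$, they tend to zero in $\X_2$. Put
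\[
v_\pm^\flat=P_{\le\lambda/R}v_\pm,\quad v_\pm^\sharp=P_{>R\lambda}v_\pm,\quad v^\flat=\sum_\pm\1_\pm v_\pm^\flat,\quad v^\sharp=v_0+\sum_\pm\1_\pm v_\pm^\sharp .
\]
These are bounded in $\X$, hence in $L^6_{t,x}$. Each $z\in\{v_+,v_-,v\}$ satisfies $z=z^\flat+z^\sharp+o(1)$ in $\X_2$, and
\begin{gather}
\|P_{>\lambda}z^\flat\|_{\X_2}+\|P_{\le\lambda}z^\sharp\|_{\X_2}+\|P_{>\lambda}\N(z^\flat)\|_{L^1_tL^2_x}\to0,\label{sep1}\\
\|z^\flat z^\sharp\|_{L^{5/2}_tL^5_x}+\sup_{\|g\|=1}\|z^\sharp\,e^{it\Delta}P_{\le\lambda}g\|_{L^3_{t,x}}\to0.\label{sep2}
\end{gather}
For $v_\pm$, \eqref{sep1} follows from the Fourier supports, and \eqref{sep2} from \eqref{V2} and interpolation with $L^2_tL^\infty_x$. For $v$, we use in addition \eqref{comm} and the Bernstein estimates
\[
\|P_{\le\lambda}v_0\|_{\X_2}\lesssim\lambda^{\frac9{10}},\qquad\|v^\flat\|_{L^5_tL^\infty_x}\lesssim\lambda^{\frac1{10}},\qquad\|e^{it\Delta}P_{\le\lambda}g\|_{L^6_tL^\infty_x}\lesssim\lambda^{\frac16},
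\]
which dispose of the terms containing the compactly supported function $v_0$.

\medskip\noindent\emph{Step 3: decoupling.} By \eqref{sep2}, $\N(z)=\N(z^\flat)+\N(z^\sharp)+o(1)$ in $L^1_tL^2_x$. By \eqref{sep2} and duality, uniformly over subintervals $J$,
\[
\Big\|\int_Je^{-it\Delta}P_{\le\lambda}\N(z^\sharp)\dd t\Big\|\le o(1)\|z^\sharp\|^4_{L^6_{t,x}(J)}.
\]
So $P_{\le\lambda}\N(z^\sharp)$ is negligible. Together with \eqref{sep1}, this shows that $P\N(z)-\N(Pz)$ is negligible for both $P=P_{\le\lambda}$ and $P=P_{>\lambda}$. Moreover, by the dual of \eqref{kato} and $a\in L^1$, the Duhamel integral of $P_{>\lambda}(av)$ has $\V$ norm $\lesssim\lambda^{-1/2}/n\to0$.

Thus $P_{\le\lambda}v_+$, $P_{\le\lambda}v_-$ and $P_{>\lambda}v$ all solve the undamped NLS up to negligible forces. By (F2), each has $\X_2$ norm at most $K_{2M}$ for large $n$. Since $v=\sum_\pm\1_\pm P_{\le\lambda}v_\pm+P_{>\lambda}v+o(1)$ in $\X_2$, we get $K\le3K_{2M}$, a contradiction. \qed

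\section{The limiting equation -- proof of Theorem~\ref{white}}\label{s:white}

\subsection{Every solution disperses with positive probability}

\begin{lem}\label{pos}
For every $f\in L^2$, we have $\PP(\|u\|_{\X_2}<\infty)>0$.
\end{lem}

The idea, from the support theorems of \cite{SV,Zh}, is that the noise can be switched off for a long time. We give a direct proof because the $V_k$ are only bounded.

\begin{proof}
Let $\B$ be the set of data for which the probability is zero. It is closed, by Lemma~\ref{stab} and \eqref{gstr}. By the Markov property, $f\in\B$ implies $u(t)\in\B$ almost surely for each $t$.

\medskip\noindent\emph{Step 1: phase rotations preserve $\B$.} Let $f\in\B$ and let $\psi$ be a finite real combination of the $V_k$. By the Cameron--Martin theorem, there is an equivalent measure under which $u$ solves \eqref{ito} on $[0,h]$ with $\Delta$ replaced by $\Delta+\psi/h$. On $[0,h]$, the group $e^{it(\Delta+\psi/h)}$ obeys Strichartz estimates uniformly in $h$. Moreover $e^{is(h\Delta+\psi)}f\to e^{is\psi}f$ as $h\to0$, for $0\le s\le1$. By Duhamel's formula and dominated convergence, $\|e^{it(\Delta+\psi/h)}f\|_{\X_2(0,h)}\to0$. The noise and the damping contribute $O(h^{1/2})$ in $L^2_\omega\X(0,h)$.

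A continuity argument now gives $u(h)\to e^{i\psi}f$ in probability under the new measures. Hence $e^{i\psi}f\in\B$. Since $\B$ is closed, this extends to uniform limits of such $\psi$, and so to the increments of $W$.

\medskip\noindent\emph{Step 2: undoing the noise.} Fix $T$, and let $h=T/n$ and $t_j=jh$. Let $\hat u$ start from $f\in\B$, solve \eqref{ito} between grid points, and be multiplied by $e^{i(W(t_{j+1})-W(t_j))}$ at time $t_{j+1}$. By Step 1, $\hat u(T)\in\B$ almost surely. Let $\hat U$ and $\hat\D$ be the corresponding linear solution operators, and put
\[
D_hg=\E\big[e^{iW(h)}Ug(h)\big]-e^{ih\Delta}g .
\]
Writing $Ug(h)=S(h)g+\zeta$, where $\E\zeta=0$, we get
\[
D_hg=(S(h)-e^{ih\Delta})g+(e^{-ha/2}-1)S(h)g+\E\big[(e^{iW(h)}-1)\zeta\big].
\]
Each term is $O(h\|g\|)$. For fixed $g$ we have $\zeta=-iW(h)g+o(h^{1/2})$ in $L^2_\omega L^2_x$, so the three terms equal $-\frac h2ag$, $-\frac h2ag$ and $hag$, up to $o(h)$. Thus $h^{-1}D_h$ is bounded and tends to zero strongly, hence uniformly on compact sets.

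Let $g_j=\hat Ug(t_j)$, so that $\|g_j\|=\|g\|$ and $\E g_j=(e^{ih\Delta}+D_h)^jg$. By telescoping, $\E g_j-e^{it_j\Delta}g\to0$ uniformly in $j\le n$. By conservation of norm, $\E\|g_j-e^{it_j\Delta}g\|^2\to0$ uniformly as well. Therefore $d_h:=\sum_{j<n}\E\|D_hg_j\|$ is $O(T\|g\|)$ and tends to zero.

The increment $g_{j+1}-e^{ih\Delta}g_j$ has conditional mean $D_hg_j$. By conservation of norm, its conditional second moment is at most $2\|g\|\|D_hg_j\|$. We use \eqref{dbdg} for the free flow, and \eqref{short} with $p=5$ inside the steps, to obtain
\[
\E\|\hat Ug-e^{it\Delta}g\|_{\X([0,T])}\lesssim_Td_h+(d_h\|g\|)^{1/2}+h^{3/10}\|g\| .
\]
The right side is $O_T(\|g\|)$, and tends to zero uniformly for $g$ in a compact set.

Split a force into its restrictions to the steps, and use this bound and \eqref{short}. It follows that $\hat\D$ satisfies \eqref{abs} on $[0,T]$ with $p=\kappa=1$, uniformly in $h$. For deterministic $F\in L^1_tL^2_x$, moreover, $\hat\D F$ converges in $L^1_\omega\X([0,T])$ to its free counterpart. Indeed, we may take $F$ continuous. The $j$-th piece of $F$ then produces the value $-ihF(t_j)+o(h)$ at time $t_{j+1}$ for both flows, and the contributions inside the steps total $O(h^{4/5})$.

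\medskip\noindent\emph{Step 3: conclusion.} Let $v$ solve the deterministic undamped NLS with data $f$. By Step 2, $r=\hat Uf+\hat\D\N(v)-v$ tends to zero in $L^1_\omega\X([0,T])$. Lemma~\ref{stab} gives $\hat u(T)\to v(T)$ in probability, so $v(T)\in\B$ for all $T$. On the other hand, (F1), Lemma~\ref{out}(i) and Proposition~\ref{lin} give $\|U(v(T))\|_{L^2_\omega\X_2}\to0$ as $T\to\infty$. Comparing with the zero solution in Lemma~\ref{stab}, we find that $v(T)\notin\B$ for large $T$. Hence $\B$ is empty.
\end{proof}

\subsection{Stochastic profiles}

\begin{lem}\label{prof}
Let $\phi$ solve the equation in \eqref{deq} on $\R$, with $\|\phi\|_{\X\cap\Y(\R)}\le K_0$. There is an adapted solution $\phi+z$ of \eqref{ito} on $\R$ such that $\|z\|_{\X_1(\R)}\le2K_0$, $\PP(\|z\|_{\X_2(\R)}<\infty)>0$, and
\begin{equation}\label{zb}
\E\min(1,\|z\|_{\X(-\infty,t)})^2\lesssim_{K_0}\|\phi\|^2_{\Y(-\infty,t)},\qquad t\le\infty .
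\end{equation}
The same holds for solutions on $[0,\infty)$, with $z(0)=0$ and both $\phi$ and $z$ extended by zero.
\end{lem}

\begin{proof}
Let $\phi+z_T$ solve \eqref{ito} from time $-T$, with $z_T=0$ up to that time. On $[-T,\infty)$ we have $z_T=\D(\N(\phi+z_T)-\N(\phi))+\Gamma\phi$. So Lemma~\ref{stab} gives \eqref{zb} for $z_T$, uniformly in $T$. Together with (F3), this shows that the variables $\|\phi+z_T\|_{\X_2(-\infty,t)}$ are tight for each finite $t$.

As $T'\ge T\to\infty$, \eqref{zb} and the mass bound show that $z_{T'}\to0$ in probability in $\X(-\infty,-T)$, and that $z_{T'}(-T)\to0$ in $L^2_\omega L^2_x$. By Lemma~\ref{stab} on $[-T,t]$, the family $z_T$ is Cauchy in probability in $\X(-\infty,t)$. Its limit $z$ gives a solution and satisfies \eqref{zb}. The positivity follows from the Markov property at time $0$ and Lemma~\ref{pos}. On $[0,\infty)$, take $z=z_0$.
\end{proof}

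\subsection{A uniform lower bound}

\begin{prop}\label{esc}
For every $M$ there are $K,p_0>0$ such that $\PP(\|u\|_{\X_2}\le K)\ge p_0$ whenever $\|f\|\le M$.
\end{prop}

\begin{proof}
Otherwise there are $\|f_n\|\le M$ whose solutions satisfy $\PP(\|u_n\|_{\X_2}\le n)\to0$. We use a nonlinear profile decomposition in the manner of \cite{BG}, with time translations as the only symmetry.

\medskip\noindent\emph{Step 1: profiles.} Let $v_n$ solve \eqref{deq} with data $f_n$, extended by zero to $t<0$. By Proposition~\ref{dnls}, $\|v_n\|_{\X\cap\Y(\R)}\le K_0$. By the equation and the Aubin--Lions lemma, the time translates of $wv_n$ are precompact in $L^2_{t,\mathrm{loc}}L^2_x$.

We pass to subsequences freely. Let $t^1_n=0$, and let $\phi^1$ be a weak limit of $v_n$ in $\Y(\R)$. Given $J$ profiles, let $\ell_J$ be the supremum of the norms of subsequential weak limits of $v_n(\cdot+s_n)$, where $s_n\ge0$ and $|s_n-t_n^j|\to\infty$ for $j\le J$. Choose such a sequence $t_n^{J+1}$ whose limit $\phi^{J+1}$ has norm at least $\ell_J/2$. Put $\phi_n^j=\phi^j(\cdot-t_n^j)$ and $r_n^J=v_n-\sum_{j\le J}\phi_n^j$. Asymptotic orthogonality in the Hilbert space $\Y(\R)$ gives
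\[
\sum_{j\le J}\|\phi^j\|_{\Y(\R)}^2+\limsup_n\|r_n^J\|_{\Y(\R)}^2\le K_0^2 .
\]
So $\ell_J\to0$. By local compactness, $\limsup_n\sup_{t\ge0}\|\sqrt a\,r_n^J\|_{L^2_{t,x}(t,t+1)}\lesssim\ell_J$. Lemma~\ref{thin} yields
\begin{equation}\label{rem}
\lim_{J\to\infty}\limsup_{n}\|\Gamma r_n^J\|_{L^2_\omega\X_2}=0 .
\end{equation}
As $v_n$ is bounded in $L^6_{t,x}$, we also have $v_n(\cdot+t_n^j)\to\phi^j$ in $L^5_{\mathrm{loc}}(\R^2)$. Hence $\phi^j$ solves the damped equation, on $\R$ if $j\ge2$ and on $[0,\infty)$ if $j=1$.

Let $z^j$ be given by Lemma~\ref{prof}; it is a function of the increments of the noise. Define $z_n^j$ by applying this function to the noise shifted by $t_n^j$, and translating the result by $t_n^j$. Then $\phi_n^j+z_n^j$ is an adapted solution of \eqref{ito}.

\medskip\noindent\emph{Step 2: a good event.} Let $\zeta_j\in[0,\infty]$ be independent variables with the laws of $\|z^j\|_{\X_2(\R)}$. Each is finite with positive probability, and $\sum_j\E\min(1,\zeta_j)^2<\infty$ by \eqref{zb}. Hence there is $K_1$ such that $p_1:=\PP(\sum_j\zeta_j^5<K_1^5)>0$.

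A bounded function of the noise is approximated in $L^1_\omega$ by functions of its increments in a bounded time window. Since the times $t_n^j$ separate, $(\|z_n^j\|_{\X_2(\R)})_{j\le J}$ therefore converges in law to $(\zeta_j)_{j\le J}$. So the event
\[
\Omega_n^J=\Big\{\sum_{j\le J}\|z_n^j\|_{\X_2(\R)}^5<K_1^5\Big\}
\]
satisfies $\liminf_n\PP(\Omega_n^J)\ge p_1$, where $K_1$ and $p_1$ do not depend on $J$.

\medskip\noindent\emph{Step 3: an approximate solution.} Put $\tilde u_n=v_n+\sum_{j\le J}z_n^j$. On $[0,\infty)$,
\begin{gather*}
u_n-\tilde u_n=\D\big(\N(u_n)-\N(\tilde u_n)\big)+\Gamma r_n^J+\D e_n-\sum_{j\le J}U\big(z_n^j(0)\big),\\
e_n:=\N(\tilde u_n)-\N(v_n)-\sum_{j\le J}\big(\N(\phi_n^j+z_n^j)-\N(\phi_n^j)\big).
\end{gather*}
By \eqref{zb}, $z_n^j(0)\to0$ in $L^2_\omega L^2_x$. We claim that on $\Omega_n^J$, up to errors tending to zero in probability,
\begin{equation}\label{claim}
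\|\tilde u_n\|_{\X_2}\le K_0+K_1+o(1),\qquad\|e_n\|_{L^1_tL^2_x}=o(1).
\end{equation}
The law of $z_n^j(\cdot+t_n^j)$ does not depend on $n$, and its restriction to the separable space $\X_2(\R)$ is tight. Also $\N:\X_2\to L^1_tL^2_x$ is Lipschitz on bounded sets. So it suffices to check \eqref{claim} when each $z_n^j(\cdot+t_n^j)$ is a fixed function in $C_c(\R^2)$. In that case the time supports are eventually disjoint, which gives the first bound. On the $j$-th of them,
\[
|e_n|\lesssim|z_n^j|\,|v_n-\phi_n^j|\,(|z_n^j|+|v_n|+|\phi_n^j|)^3 .
\]
The product of the first two factors tends to zero in $L^{5/2}_tL^5_x$, which gives the second bound.

Stopping $e_n$ when its norm reaches a small threshold and using \eqref{gstr}, we see that $\D e_n\to0$ in probability in $\X_2$ on $\Omega_n^J$. Let $K=K_0+K_1+1$. For $0<\delta\le1$, Lemma~\ref{stab} gives
\[
\liminf_n\PP(\|u_n\|_{\X_2}\le K+1)\ge p_1-e^{CK^5}\delta^2-\limsup_n\PP\big(\|\Gamma r_n^J\|_{\X_2}\ge\delta/2\big).
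\]
Choose $\delta$ small, and then $J$ large according to \eqref{rem}. The right side is then positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{white}]
Restart the solution each time that $\|u\|^5_{\X_2(0,t)}$ has increased by $K^5+1$. By mass conservation, the strong Markov property and Proposition~\ref{esc},
\[
\PP\big(\|u\|_{\X_2}^5>l(K^5+1)\big)\le(1-p_0)^l .
\]
This gives the exponential moment. Then $u=Uf+\D\N(u)\in L^2_\omega\Y$ by \eqref{gstr}, and $u$ scatters by Lemma~\ref{out}(ii).
\end{proof}

\section{The linear equation with an admissible potential}\label{s:linwz}

Let $\Xi$ be $\eps$-admissible, with $\eps$ small. Let $U^\Xi g+\D^\Xi F$ be the solution of $i\partial_tz+\Delta z=\Xi z+F$ with initial value $g$. Define
\[
\xi_j=|I_j|^{1/2}\sum_k\Lambda_k\sup_{I_j}|\eta_k|,\qquad b(t)=b_j=|I_j|^{1/2}\xi_j\quad(t\in I_j).
\]
These variables are independent of $\F_{t_j}$, and
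\begin{equation}\label{xi}
|\Xi|\le|I_j|^{-1/2}\xi_jw\ \text{ on }I_j,\qquad\|\xi_j\|_{L^p_\omega}\lesssim A\sqrt p,\qquad\|b_j\|_{L^p_\omega}\lesssim_p\eps .
\end{equation}

\subsection{The error of one step}

Consider one step $I=[0,h]$, and drop its index. For a deterministic $g\in L^2$, put
\[
y=e^{it\Delta}g,\qquad\alpha=\|y\|_{\X_2(I)},\qquad\beta=\|y\|_{\Y(I)},\qquad\gamma=\|wy\|_{L^2_{t,x}(I)}\le\min(\beta,h^{1/2}\|g\|).
\]
All norms in this subsection are on $I$, and $\m_k=\m_k(h)$. The next lemma replaces H\"older continuity of the flow. It says that $V_ky$ is close to a free wave during the step.

\begin{lem}\label{freeze}
There are $g_k\in L^2$ such that
\[
\|V_ky-e^{it\Delta}g_k\|_{L^2_{t,x}}\lesssim\m_k\beta,\qquad h^{\frac12}\|g_k\|\lesssim\Lambda_k\beta,\qquad h^{\frac12}\|e^{it\Delta}g_k\|_{\X_2}\lesssim\m_k(\alpha+\beta).
\]
\end{lem}

\begin{proof}
Choose $\mu$ nearly optimal in \eqref{mod}. Put $y_h=J_{1/h}y$, $z=V_k^\mu y_h$ and $g_k=z(0)$. Interpolation between weighted $L^2$ and weighted $H^1$ gives
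\[
\|w(y-y_h)\|_{L^2_{t,x}}\lesssim h^{1/2}\beta,\qquad\|w\,\partial_xy_h\|_{L^2_{t,x}}\lesssim h^{-1/2}\beta .
\]
Since $y_h$ is a free wave, $(i\partial_t+\Delta)z=2\partial_xV_k^\mu\,\partial_xy_h+\partial_x^2V_k^\mu\,y_h$. Hence
\[
\|V_ky-z\|_{L^2_{t,x}}+h\|(i\partial_t+\Delta)z\|_{L^2_{t,x}}\lesssim\m_k\beta .
\]
The Strichartz estimate gives $h^{1/2}\|z-e^{it\Delta}g_k\|_\X\lesssim\m_k\beta$. The three bounds follow, since $\|V_ky\|_{L^2_{t,x}}\le\Lambda_k\beta$, $\|z\|_{\X_2}\lesssim\Lambda_k\alpha$ and $h^{1/2}\Lambda_k\le\m_k\lesssim\Lambda_k$.
\end{proof}

\begin{lem}\label{step}
Let $q=U^\Xi g$. There is a deterministic $G$, linear in $g$, with $\|G\|_{\Y^*}\lesssim\eps\beta$, such that
\[
\tilde q(t)=y(t)+\int_0^te^{i(t-s)\Delta}\big[(G-\tfrac a2y)\dd s-iy\dd W\big]
\]
has the following properties.
\begin{enumerate}
\item[(a)] The difference $m=q(h)-\tilde q(h)$ has mean zero, and $\|m\|_{L^2_\omega L^2_x}\lesssim\eps\beta$.
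\item[(b)] $\|\E\tilde q-y\|_\Y+\|\sqrt a(\tilde q-y)\|_{L^2_\omega L^2_{t,x}}\lesssim\eps\beta$.
\item[(c)] $\|q-y\|_{L^{10}_\omega\X_2}+\|\tilde q-y\|_{L^{10}_\omega\X_2}\lesssim\eps(\alpha+\beta)$.
\item[(d)] $\|q-\tilde q\|_{\X_1}\le\xi'\gamma+C\eps\beta$, where $\|\xi'\|_{L^p_\omega}\lesssim A\sqrt p$ for all $p\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q_1(t)=-i\int_0^te^{i(t-s)\Delta}\Xi y\dd s$. Unitarity and \eqref{xi} give
\begin{equation}\label{born}
\|q-y\|_{\X_1}\le\|\Xi y\|_{L^1_tL^2_x}\le\xi\gamma,\qquad\|q-y-q_1\|_\X\lesssim h^{1/2}\xi^2\gamma .
\end{equation}
We construct $G$ by duality. Let $y'$ be another free wave, with associated $\beta'$ and $g_k'$. By (A1) and \eqref{born},
\begin{align*}
\langle\E q(h)-y(h),y'(h)\rangle&=-i\,\E\int_I\langle\Xi q_1,y'\rangle\dd t+O(A^3h^{1/2}\beta\beta')\\
&=-\sum_k\iint_{s<t}\E[\eta_k(s)\eta_k(t)]\,\big\langle e^{-is\Delta}V_ky(s),e^{-it\Delta}V_ky'(t)\big\rangle\dd s\dd t+O(\eps\beta\beta').
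\end{align*}
The covariance is $O(A^2/h)$ by (A2), and its integral over $s<t$ is $h/2$ by (A3). By Lemma~\ref{freeze}, replacing the two entries of the inner product by $g_k$ and $g_k'$ costs $O(A^2\Lambda_k\m_k\beta\beta')$. So, up to $O(\eps\beta\beta')$, the expression equals $-\frac h2\sum_k\langle g_k,g_k'\rangle$. By Lemma~\ref{freeze} again, it equals $-\frac12\int_I\langle ay,y'\rangle\dd t$ to the same accuracy. Thus
\[
y'\longmapsto\langle\E q(h)-y(h),y'(h)\rangle+\frac12\int_I\langle ay,y'\rangle\dd t
\]
has norm $O(\eps\beta)$ on the subspace of free waves in $\Y(I)$. Extend it by continuity, and by zero on the orthogonal complement. It is then represented by some $G\in\Y^*(I)$, and this choice makes $\E m=0$.

By Lemma~\ref{damped}, the drift part $\E\tilde q-y$ is $O(\eps\beta)$ in $\X\cap\Y$. The It\^o integral $\tilde q_1$ in $\tilde q$ is Gaussian, and Doob's inequality gives $\|\tilde q_1\|_{L^p_\omega\X_1}\lesssim\sqrt p\,\gamma$. Since $h^{1/2}\le\eps$, this proves (b). With \eqref{born}, it proves (d).

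Finally, Lemma~\ref{freeze}, \eqref{born} and Burkholder's inequality give, in $L^{10}_\omega\X$,
\[
q-y=-i\sum_k\Big(\int_0^t\eta_k\Big)e^{it\Delta}g_k+O(\eps\beta),\qquad\tilde q-y=-i\sum_kB_k(t)\,e^{it\Delta}g_k+O(\eps\beta).
\]
The third bound of Lemma~\ref{freeze} yields (c). Subtracting at $t=h$ and using (A3), we get $\|m\|_{L^2_\omega L^2_x}\lesssim\eps\beta+\sum_k\eps h^{1/2}\|g_k\|\lesssim\eps\beta$, which is (a).
\end{proof}

\subsection{Summation over the steps}

\begin{prop}\label{linwz}
If $\eps$ is small enough, then $U^\Xi f$ scatters almost surely, and
\[
\E\|U^\Xi f-Uf\|_*+\E\|b\,U^\Xi f\|_{\X_2}\lesssim\eps\|f\| .
\]
\end{prop}

\begin{proof}
Let $q=U^\Xi f$. Apply Lemma~\ref{step} on each $I_j$, conditionally on $\F_{t_j}$, with $g=q(t_j)$. This defines adapted processes $y$, $\tilde q$, $G$ on $[0,\infty)$, and variables $\alpha_j,\beta_j,\gamma_j,\xi_j',m_j$. We have $\tilde q(t_j)=q(t_j)$, and $\tilde q$ jumps by $m_j$ at $t_{j+1}$. Therefore $\tilde q=Sf+\T\tilde q+r$, where
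\[
r=\T(y-\tilde q)+\int_0^tS(t-s)\big(G+\tfrac a2(\tilde q-y)\big)\dd s+\sum_j\1_{t\ge t_{j+1}}S(t-t_{j+1})m_j .
\]
We first work on $[0,t_J]$, where all the norms below are finite. Note that $\sum_j\beta_j^2=\|y\|_\Y^2$ and $\tilde q-Uf=r+\Gamma r$. By (a), (b), Lemma~\ref{damped}, \eqref{bdg}, \eqref{dbdg} and Proposition~\ref{lin},
\[
\|\tilde q-Uf\|_{L^2_\omega(\X\cap\Y)}\lesssim\eps\|y\|_{L^2_\omega\Y}.
\]
By (b) and Jensen's inequality on each step, $\|y\|_{L^2_\omega\Y}\le\|\tilde q\|_{L^2_\omega\Y}+C\eps\|y\|_{L^2_\omega\Y}$. For small $\eps$ we conclude from \eqref{gstr} that
\begin{equation}\label{close}
\|y\|_{L^2_\omega\Y}\lesssim\|f\|,\qquad\|\tilde q-Uf\|_{L^2_\omega(\X\cap\Y)}\lesssim\eps\|f\| .
\end{equation}
This controls the error at the partition points.

Next, (c), \eqref{xi} and \eqref{leng} give
\[
\E\big(\|q-y\|_{\X_2}+\|\tilde q-y\|_{\X_2}+\|bq\|_{\X_2}\big)\lesssim\eps\,\E\Big(\sum_j(\alpha_j+\beta_j)^5\Big)^{1/5}\lesssim\eps\,\E\big(\|y\|_{\X_2}+\|y\|_\Y\big).
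\]
With \eqref{close}, this first shows that $\E\|y\|_{\X_2}\lesssim\|f\|$, and then gives the $\X_2$ bounds. We may now let $J\to\infty$.

For the $\X_1$ bound, take $\lambda=CA\sqrt{\log(A/\eps)}$, so that $\E[(\xi_j')^2\1_{\xi_j'>\lambda}\,|\,\F_{t_j}]\le\eps^2$. By (d),
\[
\|q-\tilde q\|_{\X_1}\le\lambda|\pi|^{1/2}\|f\|+\Big(\sum_j(\xi_j'\beta_j)^2\1_{\xi_j'>\lambda}\Big)^{1/2}+C\eps\|y\|_\Y .
\]
As $A^3|\pi|^{1/2}\le\eps$, the expectation of the right side is $\lesssim\eps|\log\eps|^{1/2}\|f\|$.

Lastly, $\tilde q$ scatters by Lemma~\ref{out}(ii). By (d), $\E\sum_j\|q-\tilde q\|_{\X_1(I_j)}^2<\infty$, so $q$ scatters too.
\end{proof}

The solution $u^\Xi$ anticipates the noise by one step, and the $b_j$ need not be bounded in $j$. To allow for both, let $\G_t=\F_{t_{j+1}}$ for $t\in I_j$, and use the weight $\kappa=1+b$ in the definition of $\Z$.

\begin{cor}\label{inh}
The operator $\D^\Xi$ satisfies \eqref{abs} with $p=1$ for the filtration $(\G_t)$, with $C_0\lesssim1$. If $F$ is progressive for $(\F_t)$, then
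\begin{equation}\label{inhd}
\E\|(\D^\Xi-\D)F\|_*+\E\|b\,\D^\Xi F\|_{\X_2}\lesssim\E\|(\eps+b+b^2)F\|_{L^1_tL^2_x}.
\end{equation}
\end{cor}

\begin{proof}
By the triangle inequality, we may assume that $F$ is supported in one step $I_j$. Let $n_F=\|F\|_{L^1_tL^2_x}$, and let $z_0$ be the free counterpart of $\D F$. By unitarity and \eqref{short},
\[
\|\D^\Xi F\|_{\X_1}\le n_F,\qquad\|\D^\Xi F-z_0\|_{\X(I_j)}\lesssim b_jn_F,\qquad\E\|\D F-z_0\|_{\X(I_j)}\lesssim\eps\,\E n_F,
\]
the last for $(\F_t)$-progressive $F$. This proves both claims on $I_j$. After $t_{j+1}$ the equations are homogeneous, with $\F_{t_{j+1}}$-measurable data. The shifted potential is again $\eps$-admissible. So Proposition~\ref{linwz} and \eqref{gstr} apply conditionally on $\F_{t_{j+1}}$, and complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{gen}}\label{s:gen}

Constants in this section may depend on $M$.

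\subsection{The nonlinear equations on one step}

We must rule out that the solution concentrates on the rare steps where $b_j$ is large. The following lemma shows that its size on a step is essentially known at the start of that step.

\begin{lem}\label{pred}
Let $u$ and $u^\Xi$ start from $g$, with $\|g\|\le M$, on a step $I=[0,h]$. Let $\eps$ be small and $\alpha=\|e^{it\Delta}g\|_{\X_2(I)}$. Then, for $1\le p<\infty$,
\begin{align}
\|u\|_{L^{10}_\omega\X_2(I)}&\lesssim\alpha,&\alpha^5&\lesssim\E\big(\|u\|_{\X_2(I)}^5+\|u\|_{\X_2(I)}^{25}\big),\label{p1}\\
\|u^\Xi\|_{L^p_\omega\X_2(I)}&\lesssim_p\alpha,&\alpha^5&\lesssim\E\min\big(1,\|u^\Xi\|_{\X_2(I)}^5\big).\label{p2}
\end{align}
For \eqref{p1}, only the smallness of $h$ is needed.
\end{lem}

\begin{proof}
Let $\tau\le h$ be the first time at which $\|u\|_{\X_2(0,t)}$ reaches a small constant $\delta$, or $h$ if there is none. By \eqref{short},
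\[
\|u\|_{L^{20}_\omega\X_2(0,\tau)}\le\alpha+C(\delta^4+h^{3/10})\|u\|_{L^{20}_\omega\X_2(0,\tau)}.
\]
So this norm is at most $2\alpha$, and $\PP(\tau<h)\lesssim\alpha^{20}$. On the event $\tau<h$, we use the Cauchy--Schwarz inequality and (F3). This gives the first bound in \eqref{p1}. The second follows by solving Duhamel's formula for $e^{it\Delta}g$ and using \eqref{short} with $p=5$.

Put $\zeta=1+h^{3/10}\xi$. Since $A^3h^{1/2}\le1$, all moments of $\zeta$ are bounded independently of $A$. By \eqref{xi} and \eqref{short}, $\|\Xi z\|_{L^1_tL^2_x}\lesssim\zeta\min(\|z\|_{\X_1},\|z\|_{\X_2})$ on $I$. Let $y=e^{it\Delta}g$ and $x(t)=\|u^\Xi\|_{\X_2(0,t)}$. Unitarity gives $\|u^\Xi-y\|_{\X_1(0,t)}\lesssim\zeta\alpha+x(t)^5$, and then the Strichartz estimate gives
\[
x(t)\lesssim\zeta^2\alpha+\zeta x(t)^5 .
\]
If $\zeta^3\alpha$ is small, then $x(h)\lesssim\zeta^2\alpha$ by continuity. Otherwise $x(h)\lesssim\zeta\lesssim\zeta^4\alpha$ by (F2). This proves the first bound in \eqref{p2}. Conversely, $\alpha\lesssim\zeta x(h)+x(h)^5$ and $\alpha\lesssim1$. Hence $\alpha^5\zeta^{-5}\lesssim\min(1,x(h)^5)$, and we take expectations.
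\end{proof}

\subsection{Deriving the desired bounds}

\noindent\emph{Step 1: consistency.} We have
\[
u^\Xi-u=\D^\Xi\big(\N(u^\Xi)-\N(u)\big)+r,\qquad r=U^\Xi f+\D^\Xi\N(u)-u=(U^\Xi-U)f+(\D^\Xi-\D)\N(u).
\]
Let $\alpha_j=\|e^{i(t-t_j)\Delta}u(t_j)\|_{\X_2(I_j)}$. The second bound in \eqref{p1} and Theorem~\ref{white} give $\E\sum_j\alpha_j^5\lesssim1$. The first bound, \eqref{xi} and the conditional Cauchy--Schwarz inequality give
\begin{equation}\label{bu}
\E\sum_jb_j^p\|u\|_{\X_2(I_j)}^5\lesssim\eps^p\,\E\sum_j\alpha_j^5\lesssim\eps^p,\qquad p=1,2,5 .
\end{equation}
In particular $\E\|bu\|_{\X_2}\lesssim\eps$. By Proposition~\ref{linwz}, \eqref{inhd} and \eqref{bu}, using the first expression for $r$ to bound $\|br\|_{\X_2}$, we obtain
\[
\E\|r\|_*+\E\|r\|_\Z\lesssim\eps .
\]

\medskip\noindent\emph{Step 2: the tail of the error.} By Theorem~\ref{white} and \eqref{bu}, $\PP(\|u\|_\Z>2K)\lesssim e^{-cK^5}+\eps$ for $K\ge1$. Apply Lemma~\ref{stab} with $\mathcal L=\D^\Xi$, $p=\delta=1$, and $u$ as the reference solution. Since $\|u^\Xi-u\|_*\le2d+\|r\|_*$, we get for $1\le\lambda\le1/\eps$ that
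\[
\PP\big(\|u^\Xi-u\|_*>\lambda\eps\big)\lesssim e^{-cK^5}+e^{CK^5}\lambda^{-1}.
\]
Optimizing in $K$, we find $\theta_1=\theta_1(M)\in(0,1]$ such that
\begin{equation}\label{tail}
\PP\big(\|u^\Xi-u\|_*>\lambda\eps\big)\lesssim\lambda^{-\theta_1},\qquad1\le\lambda\le1/\eps .
\end{equation}

\medskip\noindent\emph{Step 3: moments.} Take $\lambda=1/\eps$ in \eqref{tail}. If $\eps_0$ is small and $K$ is large, then $\PP(\|u^\Xi\|_{\X_2}^5\le K)\ge\frac12$, for all $\|f\|\le M$ and all $\eps$-admissible potentials with $\eps\le\eps_0$. This bound can be applied again at any partition point.

Let $Z_j=\|u^\Xi\|_{\X_2(I_j)}^5$ and $\Sigma=\sum_j\min(1,Z_j)$. Restart at the first partition point where the running sum in $\Sigma$ has increased by more than $K$. This gives $\PP(\Sigma>l(K+1))\le2^{-l}$. The two bounds in \eqref{p2} and $\alpha\lesssim1$ imply $\E Z_j^p\lesssim_p\E\min(1,Z_j)$. Hence $\E\sup_jZ_j^p\lesssim_p\E\Sigma\lesssim1$. As $\|u^\Xi\|_{\X_2}^5\le(1+\sup_jZ_j)\Sigma$ and mass is conserved, all moments of $\|u^\Xi\|_\X$ are bounded.

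For $\lambda>1/\eps$, the probability in \eqref{tail} is therefore $\lesssim\min(\eps^{\theta_1},(\lambda\eps)^{-\theta_1})\le\lambda^{-\theta_1/2}$. Integrating in $\lambda$ gives $\E\|u^\Xi-u\|_*^\theta\lesssim\eps^\theta$ with $\theta=\theta_1/4$.

\medskip\noindent\emph{Step 4: scattering.} Since $\sum_jZ_j<\infty$, the series
\[
u^\Xi=U^\Xi f+\sum_j\D^\Xi\big(\1_{I_j}\N(u^\Xi)\big)
\]
converges in $\X_1$ almost surely. Each term scatters, by Proposition~\ref{linwz} applied conditionally at a partition point. Hence $u^\Xi$ scatters. \qed

\section{Optimality of the rate -- proof of Proposition~\ref{opt}}\label{s:opt}

Let $\varphi$ be a Gaussian function with $\|\varphi\|=1$, and let $f=\lambda e^{ix/h}\varphi$, where $\lambda\le M$ is small and fixed. Resample the Brownian bridges of all the $B_k$ on $[0,h]$ independently, keeping the rest of the noise, and let $u'$ be the new solution. Then $(u_+,\Psi)$ and $(u_+',\Psi)$ have the same law. So it suffices to show that $\|u_+-u_+'\|\gtrsim h^{1/2}$ with probability bounded below.

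We have $\|e^{it\Delta}f\|_{\X_2(0,h)}\lesssim h^{1/5}$. By \eqref{p1} and \eqref{short},
\[
e^{-ih\Delta}u(h)=f-i\sum_k\int_0^hf_k(s)\dd B_k(s)+O(h)\quad\text{in }L^2_\omega L^2_x,\qquad f_k(s)=e^{-is\Delta}V_ke^{is\Delta}f .
\]
Thus, up to $O(h)$, $u(h)-u'(h)$ is a centred Gaussian vector with second moment $2\sum_k\int_0^h\|f_k(s)-\bar f_k\|^2\dd s$, where $\bar f_k$ is the time average of $f_k$. By Galilean invariance, for $0\le s\le1$,
\[
e^{-ix/h}f_k(sh)=\lambda e^{-ish\Delta}\big(V_k(\cdot+2s)\,e^{ish\Delta}\varphi\big)\longrightarrow\lambda V_k(\cdot+2s)\varphi\qquad(h\to0).
\]
The limit is not constant in $s$ if $V_k\ne0$, because $V_k$ decays and $\varphi$ does not vanish. So the second moment is $\gtrsim\lambda^2h$. By the Paley--Zygmund inequality, $\|u(h)-u'(h)\|\gtrsim\lambda h^{1/2}$ with probability bounded below, for small $h$.

Now condition on $g=u(h)$ and $g'=u'(h)$, which have norm $\lambda$. After time $h$,
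\[
u-u'=U(g-g')+\D\big(\N(u)-\N(u')\big).
\]
Let $\tau$ be the time at which $\|u\|_{\X_2(h,t)}+\|u'\|_{\X_2(h,t)}$ reaches $\lambda^{1/2}$. By \eqref{gstr}, both solutions are $O(\lambda)$ in $L^2_\omega\X_2(h,\tau)$, so $\PP(\tau<\infty)\lesssim\lambda$. By \eqref{gstr} and absorption, the term $\D(\N(u)-\N(u'))$ is $O(\lambda^2\|g-g'\|)$ in $L^2_\omega\X(h,\tau)$. Since $U$ preserves the $L^2_x$ norm, we conclude that $\|u_+-u_+'\|\ge\frac12\|g-g'\|$ with conditional probability $1-O(\lambda)$. This is at least $\frac12$ for small $\lambda$, which completes the proof. \qed

\end{document}
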